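# Infinitary Combinatory Reduction Systems: The Confluence Problem for Orthogonal Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which orthogonal infinitary Combinatory Reduction Systems (iCRSs) are confluent. Those without collapsing rules always are. Any other system is confluent exactly when it has a single collapsing rule, that rule has a single meta-variable, and inserting vacuous redexes of the rule into a term never makes the infinite stack of such redexes newly reachable. No decidable criterion exists: for finite, fully-extended, orthogonal systems, confluence is $\Pi^1_1$-complete. This settles a problem of Ketema and Simonsen. We also prove that Böhm reduction is confluent, and hence that normal forms are unique, in every orthogonal iCRS. Neither this theorem nor the characterisation needs fully-extended rules or finite left-hand sides.

## 1. Introduction

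Infinitary Combinatory Reduction Systems [12, 13] describe computations that involve both bound variables and infinite data. Consider a rule that discards an unused binding, together with a rule that produces a stream:
$$\mathtt{let}(X,[x]Z)\to Z,\qquad \mathtt{ones}(Y)\to\mathtt{cons}(1,\mathtt{ones}(Y)).$$
The system is *orthogonal*: its rules are left-linear and do not overlap. It is not *fully-extended*, since the first rule applies only if $x$ is absent from the body. The term $\mathtt{let}(a,[x]\mathtt{ones}(x))$ becomes a redex only after $\omega$ steps have pushed $x$ out to infinity, and its reduction to normal form cannot be compressed to length $\omega$.

In finitary rewriting, orthogonality gives confluence and unique normal forms [14]. For first-order infinitary rewriting, Kennaway, Klop, Sleep and de Vries [8] found out exactly what remains of this. Normal forms are always unique. Confluence holds modulo the so-called hypercollapsing subterms. It holds outright precisely when the system is *almost non-collapsing*, meaning that there is at most one collapsing rule and that this rule has only one variable.

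The higher-order picture has been incomplete. Extending work on the $\lambda$-calculus [9], Ketema and Simonsen [12] proved confluence modulo hypercollapsing subterms, and with it uniqueness of normal forms, for *fully-extended* orthogonal iCRSs. They showed that the first-order criterion for confluence fails, asked for a replacement, and suggested that confluence might be undecidable. Ketema [11] then showed that confluence modulo hypercollapsing subterms and the normal form property both fail without full-extendedness. Later confluence results [3, 4, 5] concern first-order systems or the $\lambda$-calculus.

**The results in brief.** We prove the following.

1. In every orthogonal iCRS, Böhm reduction is confluent (Theorem 4.4). Consequently normal forms are unique (Theorem 5.1), every term has a unique Berarducci tree (Theorem 5.2), and systems without collapsing rules are confluent (Corollary 4.5).
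2. An orthogonal iCRS with a collapsing rule is confluent if and only if it is almost non-collapsing and satisfies one further condition (Theorem 4.12). Let $C$ be the left-hand side of the collapsing rule with a hole in place of its meta-variable. The condition is that a term reduces to $C[C[\cdots]]$ whenever it does so after copies of $C$ have been inserted into it.
3. Confluence of fully-extended, orthogonal iCRSs with finitely many finite rules is $\Pi^1_1$-complete (Theorem 6.5). At first order, the same question is answered by inspecting the rules.

The counterexample of [12] violates the condition in (2). Thus (2) says that this kind of example is the only new obstruction at higher order.

### 1.1. Overview and roadmap

Section 2 fixes notation. Section 3 proves a commutation theorem on which everything else rests. Sections 4, 5 and 6 treat confluence, normal forms and complexity, and Section 7 concludes. The confluence proofs all take the same route:
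$$\text{lift (Lemma 4.3)}\ \longrightarrow\ \text{commute (Theorem 3.11)}\ \longrightarrow\ \text{project (Lemma 3.12)}.$$

Two ingredients come from earlier work. The first is to let each collapsing step leave behind a unary symbol, a *tick*. This device is used in [8] and in the clocked $\lambda$-calculus [7]. The second is the description of transfinite reduction by nested induction and coinduction, due to Endrullis, Hansen, Hendriks, Polonsky and Silva [6]; see [2] for a version annotated with ordinals.

We add two things. We prove commutation by induction on a pair of such ordinals, which removes the need for compression, developments and residuals. We also *colour* each tick by the side of the peak that produced it. The colours show that an infinite run of ticks in the common reduct draws infinitely often on both sides, and this yields the characterisation.

## 2. Preliminaries

### 2.1. Terms and rules

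We follow [12]. *Meta-terms* over a signature $\Sigma$ are possibly infinite trees built from variables $x$, abstractions $[x]s$, applications $f(s_1,\dots,s_n)$ of function symbols, and applications $Z(s_1,\dots,s_n)$ of meta-variables. All arities are finite. *Terms* contain no meta-variables. We work modulo $\alpha$-equivalence and assume that fresh variables are always available. Sets of terms and rewrite relations are invariant under permutations of variables.

A meta-term has the *finite chains property* if it has no infinite sequence of meta-variable occurrences, each an immediate argument of the previous one. Such a meta-term has a finite *height*. The height is $0$ if the root is not a meta-variable, and otherwise is one more than the largest height of an argument, with $\max\emptyset=0$.

A *valuation* $\sigma$ assigns to each $n$-ary meta-variable $Z$ a substitute $\underline\lambda x_1\ldots x_n.u$. We call the term $u$ a *body* of $\sigma$. If $m$ has the finite chains property, there is a unique term $m\sigma$ computed homomorphically with $Z(\vec m)\sigma=u[\vec x:=\vec m\sigma]$ [13].

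A *rule* $l\to r$ consists of closed meta-terms such that:

- $l$ has a function symbol at its root, and each meta-variable in $l$ is applied to distinct bound variables;
- $r$ has the finite chains property, and its meta-variables occur in $l$.

Unlike [12], we allow $l$ to be infinite. The rule is *collapsing* if the root of $r$ is a meta-variable. An *iCRS* is a set $R$ of rules. A term $l\sigma$ is a *redex*, and $l\sigma\to_\epsilon r\sigma$ is a *root step*. Steps are root steps placed in a context. They create no free variables and are preserved by substitution.

The *pattern positions* of $l$, and of a redex $l\sigma$, are the positions of $l$ that are not at or below a meta-variable. Suppose that no meta-variable occurs twice in $l$, that is, the rule is *left-linear*. Then a term is an instance of $l$ exactly when it agrees with $l$ at all pattern positions and, at the position of each $Z(\vec x)$, its subterm contains no variable bound by $l$ other than $\vec x$. These subterms are the bodies of the redex.

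**Definition 2.1.** An iCRS is *orthogonal* if its rules are left-linear, no term is a redex of two different rules, and no redex has a redex at a non-root pattern position.

Every system that is orthogonal in the sense of [12] meets this definition. A rule is *fully-extended* if each meta-variable of $l$ is applied to all variables in whose scope it lies. We call an iCRS *local* if its rules are fully-extended and have finite left-hand sides.

### 2.2. Reductions

We write $s\twoheadrightarrow t$ if there is a strongly convergent reduction from $s$ to $t$. This is an ordinal-indexed sequence of steps that is continuous at limits and has only finitely many steps at each depth. The definition makes sense for any notion of step closed under contexts. *Confluence* always means confluence of $\twoheadrightarrow$ on all finite and infinite terms. We write $\to^*$ for finite reduction and compose relations from left to right with a semicolon.

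**Lemma 2.2.** *Let $S$ be a relation on terms. Suppose that $s\mathrel S t$ implies $s\twoheadrightarrow E[s_1,\dots,s_n]$ and $t=E[t_1,\dots,t_n]$, where $E$ is a context with $n\ge0$ holes, none at the root, and $s_i\mathrel S t_i$ for all $i$. Then $S\subseteq{\twoheadrightarrow}$.*

*Proof.* Apply the hypothesis to $(s,t)$, then to all $(s_i,t_i)$, and so on. Round $k$, counted from $0$, consists of finitely many strongly convergent reductions at depth at least $k$. After it, the current term agrees with $t$ down to depth $k$. So the concatenation of the rounds converges strongly to $t$. ∎

**Definition 2.3.** Let $K\subseteq R$. A term $s_0$ is *$K$-active* for a reduction relation $\twoheadrightarrow$ if there is an infinite sequence
$$s_0\twoheadrightarrow s_0'\to_\epsilon s_1\twoheadrightarrow s_1'\to_\epsilon\cdots$$
in which the displayed root steps use rules of $K$. If $\twoheadrightarrow$ is the reduction of $R$ and $K$ is the set of collapsing rules, the term is *hypercollapsing*.

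Write $s\sim_{hc}t$ if $t$ arises from $s$ by replacing hypercollapsing subterms with hypercollapsing terms. We need the following results of Ketema and Simonsen only in Remark 4.6 and Section 6.

**Theorem 2.4** ([12, Sections 2.3, 4.1, 4.2 and 5]). *In a local orthogonal iCRS:*

1. *If $s\twoheadrightarrow t$, then $s$ reduces to $t$ in at most $\omega$ steps (compression).*
2. *A term is hypercollapsing iff it has a reduction of length $\omega$ with infinitely many collapsing root steps, iff each of its reducts reduces to a collapsing redex.*
3. *The relation $\sim_{hc}$ preserves hypercollapsingness, and any two reducts of a term have reducts related by $\sim_{hc}$.*
4. *If a term reduces to a normal form, all its reducts reduce to that normal form.*

## 3. Coloured ticks

Fix an orthogonal iCRS $R$ and a set $K\subseteq R$ that contains all collapsing rules. Let $\bot$ be a new constant. The system remains orthogonal over $\Sigma\cup\{\bot\}$, because $\bot$ can be replaced by a fresh variable in any overlap.

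### 3.1. Ticked terms and systems

**Definition 3.1.** A *colour* is a non-empty subset of $\{1,2\}$. We write the colours as $1$, $2$ and $12$. For each colour $D$ we add to $\Sigma$ a unary symbol $\tau_D$, called a *tick*. Terms over this signature are *ticked terms*.

A *tower* is a term $\tau_{D_0}(\tau_{D_1}(\cdots))$ that consists of ticks only. A ticked term is *fair* if each tower in it has infinitely many ticks whose colour contains $1$ and infinitely many whose colour contains $2$.

A term is fair iff its immediate subterms are. Substituting fair terms into a fair term gives a fair term.

**Definition 3.2.** A *reading* $\varphi$ replaces each tick $\tau_D$ by a closed one-hole context $E_D$, without capturing variables. We use two kinds.

- In an *erasing* reading every $E_D$ is the trivial context $\Box$, and each maximal tower is replaced by a fixed closed term $t_\infty$. The case $t_\infty=\bot$ is the *erasure* $|a|$.
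- In a *retaining* reading $E_1=E_{12}\neq\Box$. Such a reading is applied only to fair terms, on which it is well defined.

Readings preserve the set of free variables. They act on valuations through the bodies.

**Lemma 3.3.** *Let $m$ be a tick-free meta-term with the finite chains property, and let $\sigma$ have ticked bodies. Every tower in $m\sigma$ has a tail that occurs in a body of $\sigma$. Moreover, $\varphi(m\sigma)=m\,\varphi(\sigma)$ for every reading $\varphi$ defined on the bodies.*

*Proof.* Call $u[\vec x:=\vec m\sigma]$ a *closure* if $u$ is a variable or a subterm of a body, and the $\vec m$ are tick-free meta-terms with the finite chains property. In particular $m\sigma$ is a closure. We claim that each closure consists of finitely many ticks followed either by a tower from a body, or by a non-tick symbol whose immediate subterms are closures.

Use induction on the largest height among $\vec m$. If $u$ is a tower, we are done. Otherwise $u$ consists of finitely many ticks followed by a term $u'$ whose root is not a tick. We are again done unless $u'=x_i$ and $m_i=Z(\vec m')$. In that case $m_i\sigma$ is a closure of smaller height, and the induction hypothesis applies.

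The claim gives the first assertion. The same computation, with each tick replaced by its reading, evaluates $\varphi(u)[\vec x:=\vec m\,\varphi(\sigma)]$. The second assertion follows by induction on depth. ∎

**Definition 3.4.** A *variant* of a left-hand side $l$ is obtained by inserting finitely many ticks, of any colours, directly above each non-root pattern position. For a colour $A$, the system $R^A$ has, for each rule $l\to r$ of $R$ and each variant $l'$ of $l$, the rule
$$l'\to\tau_A(r)\quad\text{if }(l\to r)\in K,\qquad\qquad l'\to r\quad\text{otherwise.}$$

**Lemma 3.5.** *The system $R^A$ is orthogonal and has no collapsing rules. A ticked term $a$ whose root is not a tick is a redex iff $|a|$ is. If $a\to_\epsilon b$, then:*

- *$\varphi(a)\to_\epsilon\varphi(b)$ by the underlying rule of $R$, for every erasing $\varphi$;*
- *the root of $b$ is a tick iff that rule is in $K$, and it is then $\tau_A$;*
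- *$b$ is fair if $a$ is.*

*Proof.* Erasure preserves the free variables of each subterm. Hence a term $a$ with non-tick root is an instance of a variant of $l$ iff $|a|$ is an instance of $l$, and the variant can be read off from $a$. A non-root pattern position of a variant either holds a tick or erases to a non-root pattern position of $l$. So $R^A$ inherits orthogonality from $R$. The rest follows from Lemma 3.3 and from the fact that rules outside $K$ are not collapsing. ∎

### 3.2. Ranked reduction

In this subsection the colour $A$ is fixed, and $\to_\epsilon$ denotes the root steps of $R^A$. We add a superscript $A$ to the relations below when several colours are in play.

The *lift* $\overline S$ of a relation $S$ consists of the pairs
$$(x,x),\qquad([x]a,[x]b),\qquad(f(\vec a),f(\vec b)),\qquad(\tau_D(a),\tau_{D\cup A}(b)),$$
where $a\mathrel S b$, $a_i\mathrel S b_i$, and $f$ is a symbol of $\Sigma$ or a tick. The last clause lets a tick acquire the colour $A$.

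**Definition 3.6.** By recursion on the ordinal $\alpha$, define:

- $\Rightarrow_{<\alpha}$ as the reflexive-transitive closure, within the fair terms, of $\bigcup_{\gamma<\alpha}\Rightarrow_\gamma$;
- $\rhd_\alpha$ as the lift of $\Rightarrow_{<\alpha}$;
- $\rightsquigarrow_\alpha$ as the reflexive-transitive closure, within the fair terms, of ${\rhd_\alpha}\cup{\to_\epsilon}$;
- $\Rightarrow_\alpha$ as the greatest relation $S$ with $S\subseteq{\rightsquigarrow_\alpha};\overline S$;
- $\Rrightarrow_\alpha$ as the lift of $\Rightarrow_\alpha$.

Sources of these relations are fair. Targets of $\Rightarrow_\alpha$ and $\Rrightarrow_\alpha$ need not be.

All five relations are reflexive on fair terms, and $\rhd_\alpha$ is transitive. Both $\Rrightarrow_\alpha$ and ${\rightsquigarrow_\alpha};{\Rightarrow_\alpha}$ are contained in $\Rightarrow_\alpha$. For $\gamma<\alpha$ we have ${\rightsquigarrow_\gamma}\subseteq{\rightsquigarrow_\alpha}$ and, on fair terms, ${\Rrightarrow_\gamma}\subseteq{\rhd_\alpha}$. Hence ${\Rightarrow_{<\alpha}}\subseteq{\rightsquigarrow_\alpha}$, and so ${\rhd_\alpha};{\Rrightarrow_\alpha}\subseteq{\Rrightarrow_\alpha}$. This gives the first of two facts. The second follows by treating one argument at a time.

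**(F1)** $a\Rightarrow_\alpha b$ iff $a\mathrel{({\rhd_\alpha};{\to_\epsilon})^n;{\Rrightarrow_\alpha}}b$ for some $n\in\mathbb N$.

**(F2)** If the root of $a$ is not a tick, then $a\rhd_\alpha b$ iff $a\Rrightarrow_{\gamma_1}\cdots\Rrightarrow_{\gamma_k}b$ through fair terms, for some $k\geq0$ and $\gamma_i<\alpha$.

**Lemma 3.7.** *If $a$ reduces to $b$ in $R^A$ in at most $\alpha$ steps, and all terms of the reduction are fair, then $a\Rightarrow_\alpha b$.*

*Proof.* Use induction on $\alpha$, and let $S$ be the set of all such pairs $(a,b)$. Cut the reduction at its finitely many root steps. Each segment splits into reductions of the immediate subterms, none longer than the segment. A segment that precedes a root step is shorter than $\alpha$, so it lies in $\rhd_\alpha$. The last segment lies in $\overline S$. Hence $S\subseteq{\rightsquigarrow_\alpha};\overline S$. ∎

Suppose $a_0\Rightarrow_\alpha d_0$. For as long as $d_j$ has the form $\tau_{D_j}(d_{j+1})$, (F1) provides
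$$a_j\mathrel{({\rhd_\alpha};{\to_\epsilon})^{n_j}}\tau_{F_j}(a_{j+1}),\qquad a_{j+1}\Rightarrow_\alpha d_{j+1},\qquad D_j\in\{F_j,\,F_j\cup A\}.\tag{1}$$
If $n_j=0$, then $a_j=\tau_{F_j}(a_{j+1})$. If $n_j>0$, then by Lemma 3.5 the last root step comes from a rule of $K$ and $F_j=A$.

**Lemma 3.8.** *If $a\Rightarrow_\alpha d$ and $i\in A$, then each tower in $d$ has infinitely many ticks whose colour contains $i$.*

*Proof.* Every subterm $d_0$ of $d$ satisfies $a_0\Rightarrow_\alpha d_0$ for some $a_0$. Let $d_0$ be a tower and consider (1). If $n_j>0$ infinitely often, then $D_j=A$ infinitely often. Otherwise some $a_j$ is the tower with colours $F_j,F_{j+1},\dots$. It is fair, and $F_k\subseteq D_k$ for all $k$. ∎

Write $\sigma\Rightarrow_\alpha\sigma'$ if corresponding bodies are related by $\Rightarrow_\alpha$.

**Lemma 3.9.**

1. *If $a\Rightarrow_\alpha b$, every free variable of $b$ is free in $a$.*
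2. *The relations $\rightsquigarrow_\alpha$ and $\Rightarrow_\alpha$ are preserved by substituting fair terms for variables.*
3. *Let $\sigma\Rightarrow_\alpha\sigma'$, and let $m$ be tick-free with the finite chains property. Then $m\sigma\Rightarrow_\alpha m\sigma'$. If the root of $m$ is not a meta-variable, then $m\sigma\Rrightarrow_\alpha m\sigma'$.*

*Proof.* We prove (1) and (2) by induction on $\alpha$. The induction hypothesis gives both statements for $\Rightarrow_{<\alpha}$, hence for $\rhd_\alpha$ and $\rightsquigarrow_\alpha$. Now (1) follows by induction on the depth of an occurrence in $b$. For (2), let $S$ consist of the identity on fair terms and all pairs $(a\theta,b\theta)$, where $a\Rightarrow_\alpha b$ and $\theta$ substitutes fair terms. If $a\rightsquigarrow_\alpha a'\Rrightarrow_\alpha b$, then $a\theta\rightsquigarrow_\alpha a'\theta\mathrel{\overline S}b\theta$. Hence $S\subseteq{\Rightarrow_\alpha}$.

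For (3), let $S$ consist of all pairs
$$\bigl(u[\vec x:=\vec m\sigma],\ u'[\vec x:=\vec m\sigma']\bigr)$$
with $u\Rightarrow_\alpha u'$ and $\vec m$ as in the statement. It contains every pair $(m\sigma,m\sigma')$. We show $S\subseteq{\rightsquigarrow_\alpha};\overline S$ by induction on the largest height among $\vec m$.

Choose $v$ with $u\rightsquigarrow_\alpha v\Rrightarrow_\alpha u'$. The terms $\vec m\sigma$ are fair by Lemma 3.3, so by (2) we may replace $u$ with $v$. If $v$ is none of the $\vec x$, the resulting pair lies in $\overline S$. Otherwise $v=u'=x_i$ and the pair is $(m_i\sigma,m_i\sigma')$. If $m_i$ has height $0$, this pair lies in $\overline S$. If $m_i=Z(\vec m')$, it has the displayed form with the two bodies of $Z$ and with $\vec m'$, and the induction hypothesis applies.

Thus $S\subseteq{\Rightarrow_\alpha}$. The last assertion follows by applying this to the immediate subterms of $m$. ∎

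### 3.3. Commutation

Relations $P$ and $Q$ *commute* if, for all fair $a,b,c$ with $a\mathrel P b$ and $a\mathrel Q c$, there is a fair $d$ with $b\mathrel Q d$ and $c\mathrel P d$. By tiling, commutation is preserved by unions and by reflexive-transitive closures within the fair terms.

**Lemma 3.10.** *For all colours $A$ and $B$, the root steps of $R^B$ commute with $\Rrightarrow^A_\alpha$ and with $\rhd^A_\alpha$.*

*Proof.* We omit the superscript $A$. We first prove by induction on $\alpha$:

> $(*)$ If $a=l'\sigma$ is a redex and $a\Rrightarrow_\alpha b$, then $b=l''\sigma'$, where $l''$ differs from $l'$ only in the colours of ticks and $\sigma\Rightarrow_\alpha\sigma'$.

Let $p$ be a non-root pattern position of $a$. We claim that $a|_p\rhd_\alpha v$ is impossible for a redex $v$. If it held, the root of $a|_p$ would not be a tick, so (F2) would give $a|_p\Rrightarrow_{\gamma_1}\cdots\Rrightarrow_{\gamma_k}v$ with all $\gamma_i<\alpha$. Placing this chain in context gives $a\Rrightarrow_{\gamma_1}\cdots\Rrightarrow_{\gamma_k}a[v]_p$. By the induction hypothesis, $a[v]_p$ is a redex with $p$ as a pattern position. This contradicts the orthogonality of $R^A$.

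By the claim and (F1), $a|_p\Rightarrow_\alpha w$ implies $a|_p\Rrightarrow_\alpha w$. Descending from the root, we find $a|_p\Rrightarrow_\alpha b|_p$ at every pattern position $p$, and $a|_q\Rightarrow_\alpha b|_q$ at the position $q$ of every meta-variable. By Lemma 3.9(1), no forbidden variable occurs in $b|_q$. By left-linearity, the terms $b|_q$ define a valuation $\sigma'$. This proves $(*)$.

Now let $a=l'\sigma\to_\epsilon c$ in $R^B$, and let $a\Rrightarrow_\alpha b$ with $b$ fair. By $(*)$ there is a root step $b\to_\epsilon d$ of $R^B$ from the same rule $l\to r$, and $d$ is fair. Either $c=\tau_B(r\sigma)$ and $d=\tau_B(r\sigma')$, or $c=r\sigma$ and $d=r\sigma'$ and the rule is not collapsing. In both cases Lemma 3.9(3) gives $c\Rrightarrow_\alpha d$. The statement for $\rhd_\alpha$ follows by (F2) and the transitivity of $\rhd_\alpha$. ∎

**Theorem 3.11** (Commutation). *If $A\cup B=\{1,2\}$, then $\Rightarrow^A_\alpha$ and $\Rightarrow^B_\beta$ commute for all $\alpha$ and $\beta$.*

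*Proof.* Use induction on $(\alpha,\beta)$, ordered componentwise.

**Below the root.** By the induction hypothesis, $\Rightarrow^A_{<\alpha}$ commutes with $\Rightarrow^B_{<\beta}$ and with $\Rightarrow^B_\beta$. Lifts of commuting relations commute: join the immediate subterms and, if the root is a tick, take the union of the two colours. Hence $\rhd^A_\alpha$ commutes with $\rhd^B_\beta$ and with $\Rrightarrow^B_\beta$. Symmetrically, $\rhd^B_\beta$ commutes with $\Rrightarrow^A_\alpha$.

**At the root.** A root step of $R^A$ and a root step of $R^B$ from the same term come from the same rule and valuation. Their results are equal, or they are $\tau_A(e)$ and $\tau_B(e)$. In the latter case $\tau_A(e)\rhd^B_\beta\tau_{12}(e)$ and $\tau_B(e)\rhd^A_\alpha\tau_{12}(e)$.

Together with Lemma 3.10, this shows that ${\rhd^A_\alpha}\cup{\to^A_\epsilon}$ commutes with ${\rhd^B_\beta}\cup{\to^B_\epsilon}$ and with $\Rrightarrow^B_\beta$. Therefore $\rightsquigarrow^A_\alpha$ commutes with $\rightsquigarrow^B_\beta$ and with $\Rrightarrow^B_\beta$. Symmetrically, $\rightsquigarrow^B_\beta$ commutes with $\Rrightarrow^A_\alpha$.

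**The common reduct.** Call a triple $(a,b,c)$ of fair terms a *peak* if $a\Rightarrow^A_\alpha b$ and $a\Rightarrow^B_\beta c$. Write
$$a\rightsquigarrow^A_\alpha a_1\Rrightarrow^A_\alpha b,\qquad a\rightsquigarrow^B_\beta a_2\Rrightarrow^B_\beta c.$$
Joining $a_1$ and $a_2$ in a term $a'$, and commuting twice more, we obtain fair $a',b',c'$ with
$$b\rightsquigarrow^B_\beta b',\qquad c\rightsquigarrow^A_\alpha c',\qquad a'\Rrightarrow^A_\alpha b',\qquad a'\Rrightarrow^B_\beta c'.$$
Choose such terms for every peak. They have the same root up to colour, and their corresponding immediate subterms again form peaks.

Define $d(a,b,c)$ corecursively. Its root is the common root of $b'$ and $c'$, with the union of their colours if it is a tick. Its immediate subterms are the values of $d$ on the new peaks. The set $S$ of all pairs $(b,d(a,b,c))$ satisfies $S\subseteq{\rightsquigarrow^B_\beta};\overline S$, with the lift taken for $B$. So $b\Rightarrow^B_\beta d(a,b,c)$, and likewise $c\Rightarrow^A_\alpha d(a,b,c)$.

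**Fairness.** Apply Lemma 3.8 to both of these. Since $A\cup B=\{1,2\}$, the term $d(a,b,c)$ is fair. ∎

### 3.4. Projection

**Lemma 3.12.** *Let $\varphi$ be a reading, and let $\twoheadrightarrow$ be strongly convergent reduction for some notion of step closed under contexts. Assume that $\varphi(a)\twoheadrightarrow\varphi(b)$ for every root step $a\to_\epsilon b$ of $R^A$ between fair terms. Assume also one of the following:*

- *(a) $\varphi$ is retaining and $A=2$;*
- *(b) $\varphi$ is erasing, and $\varphi(a)\twoheadrightarrow t_\infty$ whenever $\varphi(a)$ is $K$-active for $\twoheadrightarrow$ and $a\Rightarrow^A_\alpha d$ for some $\alpha$ and some fair tower $d$.*

*Then $a\Rightarrow^A_\alpha d$ with $d$ fair implies $\varphi(a)\twoheadrightarrow\varphi(d)$.*

*Proof.* Use induction on $\alpha$. In both cases $E_D=E_{D\cup A}$ for all $D$. So, by the induction hypothesis, $\varphi$ maps $\rhd_\alpha$, and hence $\rightsquigarrow_\alpha$, into $\twoheadrightarrow$. We check the hypothesis of Lemma 2.2 for the set of pairs $(\varphi(a),\varphi(d))$ with $a\Rightarrow_\alpha d$ and $d$ fair.

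Apply (1) along the initial ticks of $d$ that $\varphi$ deletes. If there are finitely many, one more use of (F1) gives $a'\Rrightarrow_\alpha d'$ with $\varphi(a)\twoheadrightarrow\varphi(a')$ and $\varphi(d)=\varphi(d')$, where the root of $d'$ is not deleted. The reading of this root is the required context.

Otherwise $d$ is a tower and, as $d$ is fair, $\varphi$ is erasing. Thus $\varphi(d)=t_\infty$. If $n_j=0$ for all large $j$, then some $a_j$ is a tower, and $\varphi(a)\twoheadrightarrow\varphi(a_j)=t_\infty$. If $n_j>0$ infinitely often, then $\varphi(a)$ is $K$-active by Lemma 3.5, and (b) gives $\varphi(a)\twoheadrightarrow t_\infty$. ∎

## 4. Confluence

### 4.1. Böhm reduction

Böhm reduction extends rewriting with steps that replace meaningless subterms by $\bot$ [1, 9, 10]. Without full-extendedness such a step can create redexes, because it removes variables. The meaningless terms must therefore be defined inductively.

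**Definition 4.1.** For a set $X$ of terms over $\Sigma\cup\{\bot\}$, let $\twoheadrightarrow_X$ be the reduction generated by the steps of $R$ and by the steps that replace a subterm belonging to $X$ with $\bot$. Let $\Phi(X)$ be the set of terms that are $K$-active for $\twoheadrightarrow_X$. The operator $\Phi$ is monotone. Let $H$ be its least fixed point. *Böhm reduction* is the relation $\twoheadrightarrow_H$.

**Example 4.2.** The following is a counterexample of the kind given in [11]. Take the rules
$$i(Z)\to Z,\qquad k(Z,Z')\to Z,\qquad e([x]Z,Z')\to Z',$$
and the infinite terms $u=i(k(u,x))$ and $v=k(v,x)$. Then $e([x]u,y)\twoheadrightarrow e([x]i(i(\cdots)),y)\to y$. Also $e([x]u,y)\twoheadrightarrow e([x]v,y)$, and this term reduces only to itself. So the normal form property and confluence modulo $\sim_{hc}$ both fail.

Böhm reduction closes the peak by $e([x]v,y)\to e([x]\bot,y)\to y$. The term $w=e([x]v,w)$ belongs to $H$ although it is not hypercollapsing.

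**Lemma 4.3** (Lifting). *If $|a|=s$ and $s\twoheadrightarrow_H t$, then for each colour $A$ there is a reduction $a\twoheadrightarrow b$ in $R^A$ with $|b|=t$. Each step of $R$ is lifted to a single step. If $\bot$ does not occur in the given reduction, no tower occurs in the lifted one.*

*Proof.* Let $H'$ be the set of $u\in H$ such that every ticked term with erasure $u$ reduces in $R^A$ to a tower. We first lift $\twoheadrightarrow_{H'}$.

A position $p$ of $|a|$ comes from a position $p^*$ of $a$ that is at least as deep. An $R$-step at $p$ lifts to a step at $p^*$ by Lemma 3.5. The replacement of a subterm in $H'$ at $p$ lifts to a reduction of $a|_{p^*}$ to a tower. We concatenate these reductions.

Consider a limit ordinal and a depth $k$. Only finitely many of the given steps have depth at most $k$, and each contributes finitely many lifted steps of depth at most $k$. So the lifted sequence converges strongly. Once all given steps are deeper than $k$, the part of the ticked term that erases to the symbols of depth at most $k$ is left untouched. So the lifted limit erases to the given limit.

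It remains to show $H'=H$. Let $|a|\in\Phi(H')$, and lift a sequence witnessing this. Each of its displayed root steps lifts to a step directly below the initial ticks of the current term, and adds a tick there. Initial ticks are never rewritten. The lifted sequence therefore converges strongly to a tower. As $\Phi(H')\subseteq\Phi(H)=H$, we obtain $\Phi(H')\subseteq H'$, and hence $H\subseteq H'$.

Finally, a term whose erasure does not contain $\bot$ contains no tower. ∎

**Theorem 4.4.** *In every orthogonal iCRS, and for every set $K$ of rules containing the collapsing ones, Böhm reduction is confluent.*

*Proof.* Let $s\twoheadrightarrow_H t_1$ and $s\twoheadrightarrow_H t_2$. Obtain $a$ from $s$ by replacing each $\bot$ with the tower $\tau_{12}(\tau_{12}(\cdots))$, and lift both reductions to $R^{12}$. Only the colour $12$ occurs, so all terms are fair. Lemma 3.7 gives $a\Rightarrow^{12}_\alpha b$ and $a\Rightarrow^{12}_\beta c$ with $|b|=t_1$ and $|c|=t_2$. Theorem 3.11 gives a fair $d$ with $b\Rightarrow^{12}_\beta d$ and $c\Rightarrow^{12}_\alpha d$.

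A term that is $K$-active for $\twoheadrightarrow_H$ lies in $H$, so it reduces to $\bot$. Hence Lemma 3.12(b) applies to erasure, and both $t_1$ and $t_2$ Böhm-reduce to $|d|$. ∎

**Corollary 4.5.** *Every orthogonal iCRS without collapsing rules is confluent.*

*Proof.* Take $K=\emptyset$, so that $H=\emptyset$. ∎

**Remark 4.6.** Let $R$ be local and let $K$ be its set of collapsing rules. Then the $\bot$-free terms in $H$ are exactly the hypercollapsing terms. Indeed, such a term reduces to a tower in the local system $R^A$, and does so in $\omega$ steps by compression. Infinitely many of these steps add an initial tick, and they erase to collapsing root steps. The converse is immediate. In this case Theorem 4.4 is therefore the Böhm-reduction form of the main theorem of [12].

### 4.2. Almost non-collapsingness and padding

From here until the end of Section 4, $K$ is the set of collapsing rules.

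**Definition 4.7.** An iCRS is *almost non-collapsing* if it has at most one collapsing rule and the left-hand side of that rule contains only one meta-variable.

The first-order proof that this condition is necessary [8] carries over.

**Proposition 4.8.** *A confluent orthogonal iCRS is almost non-collapsing.*

*Proof.* Given a collapsing rule $l\to Z(\vec r)$ and a variable $y$, form a context $C$ from $l$ by putting a hole at the position of $Z$ and $y$ at the position of every other meta-variable. We fill the hole without capturing variables. Then $C[s]\to s$ for all $s$.

Every position of $C^\omega=C[C[\cdots]]$ holds $y$ or is a pattern position of one of the stacked redexes. By orthogonality there are no other redexes, so $C^\omega$ reduces only to itself.

If the system is not almost non-collapsing, there are two such contexts with $C_1^\omega\ne C_2^\omega$. Use either two different rules, or one rule with a second meta-variable and two different variables $y$. By Lemma 2.2, the term $s=C_1[C_2[s]]$ reduces to both $C_1^\omega$ and $C_2^\omega$. ∎

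Assume now that $R$ is almost non-collapsing and has a collapsing rule. Let $C$ be the context just described, which is now closed, and put $T=C^\omega$.

**Definition 4.9.** A *padding* of a term $t$ is obtained by inserting finitely many copies of $C$, possibly none, directly above each position of $t$, without capturing variables. The system satisfies the *padding condition* if $t\twoheadrightarrow T$ whenever some padding of $t$ reduces to $T$.

By Lemma 2.2, every padding of $t$ reduces to $t$. We use two readings:

- $\|a\|$ is the erasing reading with $t_\infty=T$;
- $a^\circ$ is the retaining reading with $E_1=E_{12}=C$ and $E_2=\Box$.

Both send every fair tower to $T$. Hence, for fair $a$, the term $a^\circ$ is a padding of $\|a\|$.

**Lemma 4.10.** *If $a\Rightarrow^2_\alpha d$ for a fair tower $d$, then $a^\circ\twoheadrightarrow T$ in $R$.*

*Proof.* Consider a root step $l'\sigma\to_\epsilon b$ of $R^2$ between fair terms, so that $b$ is $r\sigma$ or $\tau_2(r\sigma)$. The term $(l'\sigma)^\circ$ is a padding of $l\sigma^\circ$. It therefore reduces to $l\sigma^\circ$ and then to $r\sigma^\circ$, which is $b^\circ$ by Lemma 3.3. Lemma 3.12(a) now gives $a^\circ\twoheadrightarrow d^\circ=T$. ∎

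**Lemma 4.11.** *Suppose that $\|a\|\twoheadrightarrow T$ whenever $\|a\|$ is hypercollapsing and $a\Rightarrow^2_\alpha d$ for some $\alpha$ and some fair tower $d$. Then $R$ is confluent.*

*Proof.* The hypothesis is condition (b) of Lemma 3.12 for the reading $\|\cdot\|$ and $A=2$. Exchanging the colours $1$ and $2$ gives the condition for $A=1$.

Let $s\twoheadrightarrow t_1$ and $s\twoheadrightarrow t_2$. Regard $s$ as a ticked term, and lift the first reduction to $R^1$ and the second to $R^2$. No towers occur, so Lemma 3.7 gives $s\Rightarrow^1_\alpha b$ and $s\Rightarrow^2_\beta c$ with $\|b\|=t_1$ and $\|c\|=t_2$. By Theorem 3.11 there is a fair $d$ with $b\Rightarrow^2_\beta d$ and $c\Rightarrow^1_\alpha d$. By Lemma 3.12, both $t_1$ and $t_2$ reduce to $\|d\|$. ∎

**Theorem 4.12.** *An orthogonal iCRS is confluent if and only if either it has no collapsing rule, or it is almost non-collapsing and satisfies the padding condition.*

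*Proof.* By Corollary 4.5 and Proposition 4.8, we may assume that the system is almost non-collapsing and has a collapsing rule.

Suppose it is confluent and a padding of $t$ reduces to $T$. The padding also reduces to $t$, and $T$ reduces only to itself. So $t\twoheadrightarrow T$.

Conversely, assume the padding condition. If $a\Rightarrow^2_\alpha d$ for a fair tower $d$, then the padding $a^\circ$ of $\|a\|$ reduces to $T$ by Lemma 4.10. Hence $\|a\|\twoheadrightarrow T$, and Lemma 4.11 applies. ∎

**Corollary 4.13.** *An almost non-collapsing orthogonal iCRS with a collapsing rule is confluent if all its hypercollapsing terms reduce to $T$. This is the case if the meta-variable of the collapsing rule is nullary.*

*Proof.* The first statement is immediate from Lemma 4.11. If the meta-variable is nullary, every collapsing root step has the form $C[u]\to u$. So each hypercollapsing term reduces to some $C[u]$ with $u$ hypercollapsing, and Lemma 2.2 applies. ∎

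With Corollary 4.5 and Proposition 4.8, this recovers the first-order characterisation of [8]. For meta-variables of positive arity, the answer depends on the right-hand sides.

**Example 4.14.** In each of the following systems, $C=f([x]\Box)$.

1. The rule $f([x]Z(x))\to Z(f([x]Z(x)))$ is the counterexample of [12]. The term $f([x]x)$ reduces only to itself, while its padding $f([x]f([y]x))$ reduces to $T$.
2. The system $R_0=\{f([x]Z(x))\to Z(c)\}$ is confluent. As $c$ occurs in no left-hand side, $u$ is hypercollapsing whenever $u[x:=c]$ is. So every hypercollapsing term reduces to some $f([x]u)$ with $u$ hypercollapsing, and hence to $T$.
3. Add the rule $c\to f([x]x)$ to $R_0$. Now $c$ is hypercollapsing and does not reduce to $T$, yet the system is confluent. Given a reduction $s\twoheadrightarrow T$, omit all $c$-steps and all steps that contract copies of their results. What remains is an $R_0$-reduction whose terms differ from the given ones only in having $c$ for some subterms $f([x]x)$. Since $T$ has no such subterm, $s\twoheadrightarrow T$ in $R_0$. The padding condition is thus inherited from $R_0$.

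## 5. Normal form properties

A *normal form* is a term in which no redex occurs. Example 4.2 shows that, without full-extendedness, a term can lose its normal form by being reduced. It cannot acquire a different one.

**Theorem 5.1.** *In every orthogonal iCRS, normal forms that are related by the equivalence generated by $\twoheadrightarrow$ are equal. In particular, each term reduces to at most one normal form.*

*Proof.* Take $K=R$, and let $X$ be the set of terms that contain a redex of $R$. A term in $\Phi(X)$ admits a step, and either kind of step requires it to contain a redex. So $\Phi(X)\subseteq X$, and $H\subseteq X$. Normal forms of $R$ therefore admit no Böhm steps. Since ${\twoheadrightarrow}\subseteq{\twoheadrightarrow_H}$, the result follows from Theorem 4.4. ∎

For local systems, uniqueness was conjectured in [15] and proved in [12]. Neither half of orthogonality can be dropped. Uniqueness fails for left-linear systems whose overlaps are all trivial [5]. It also fails for the non-overlapping rules of Klop's counterexample [14],
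$$d(Z,Z)\to e,\qquad g(Z)\to d(Z,g(Z)),\qquad c\to g(c),$$
where $c$ reduces to both $e$ and $d(e,d(e,\cdots))$.

With $K=R$, Böhm reduction also gives every term a value, the analogue of its Berarducci tree [1].

**Theorem 5.2.** *Let $R$ be orthogonal and $K=R$. Every term Böhm-reduces to exactly one term that admits no Böhm step.*

*Proof.* Uniqueness follows from Theorem 4.4. For existence, call a term *settled* if none of its Böhm reducts is a redex. No reduct of a settled term lies in $H$, so no such reduct admits a Böhm step at the root.

Every term Böhm-reduces to a settled term. Otherwise each of its reducts would reduce to a redex, so it would lie in $H$ and reduce to the settled term $\bot$. Reduce to a settled term, and repeat in the immediate subterms. By Lemma 2.2 this process converges strongly. Each subterm of its limit is a reduct of a settled term, so the limit admits no step. ∎

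## 6. The complexity of confluence

All systems in this section are local and orthogonal, and $K$ is the set of collapsing rules.

### 6.1. Recurrent terms

Let $R$ be almost non-collapsing with a collapsing rule. For the upper bound we restate the padding condition so that its conclusion involves only finite reductions.

A term $t$ is *recurrent* if $t=|a|$ for a tower-free $a$ that reduces in $R^2$ to a fair tower. Since $R^2$ creates only ticks of colour $2$, this says that marks placed in $t$ come to the top infinitely often. A collapsing redex is *idle* if its body is hypercollapsing.

**Proposition 6.1.** *The system $R$ is confluent iff every recurrent term reduces to an idle redex in finitely many steps.*

*Proof.* Let $R$ be confluent and let $t=|a|$ be recurrent. Compress the reduction from $a$ to a fair tower $d$. All its terms before $d$ are tower-free by Lemma 3.3, so $a\Rightarrow^2_\omega d$. Lemma 4.10 and the padding condition give $t\twoheadrightarrow T$. Compress this reduction too. After finitely many steps, all remaining steps lie below the pattern of the topmost redex of $T$. By full-extendedness, the term reached is a collapsing redex. Its body reduces to $T$, so the redex is idle.

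For the converse, we first show that every recurrent $t$ reduces to $T$. Let $t=|a|$, where $a$ is tower-free and reduces to the fair tower $d$. Lift a finite reduction from $t$ to an idle redex with body $u$. This takes $a$ to a term consisting of finitely many ticks followed by a redex with a tower-free body $b$, where $|b|=u$.

As $u\in H$, Lemma 4.3 reduces $b$ in $R^2$ to a tower $d'$. The redex contracts to $\tau_2(b\theta)$ for a substitution $\theta$, and this reduces to $\tau_2(d')$. Towers are normal forms, and $R^2$ is confluent by Corollary 4.5. So $d'$ is a tail of $d$. It is therefore fair, and $u$ is recurrent. Every recurrent term thus reduces to a collapsing redex with a recurrent body, and Lemma 2.2 gives $t\twoheadrightarrow T$.

By Lemma 4.11, it remains to show that $\|a\|$ is recurrent whenever $a\Rightarrow^2_\alpha d$ for a fair tower $d$. Let $\psi$ be the retaining reading with $E_1=E_{12}=\tau_1(\tau_2(\Box))$ and $E_2=\tau_2(\Box)$. It maps root steps of $R^2$ to root steps of $R^2$. By Lemma 3.12(a), $\psi(a)$ reduces in $R^2$ to the fair tower $\psi(d)$.

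Obtain $a^*$ from $\psi(a)$ by replacing every $\tau_2$ that lies in a tower with $C$. Then $a^*$ is tower-free and $|a^*|=\|a\|$. Since $C[e]\to\tau_2(e)$ in $R^2$, Lemma 2.2 gives $a^*\twoheadrightarrow\psi(a)$. So $\|a\|$ is recurrent. ∎

### 6.2. Encoding well-foundedness

Let $\mathcal M$ be a deterministic Turing machine with a one-way infinite tape. Write $m\prec n$ if $\mathcal M$ accepts the word $\mathtt i^n\,\sharp\,\mathtt i^m$. The set of machines for which $\prec$ is well-founded is $\Pi^1_1$-hard, because the well-foundedness problem for computable trees [16, Chapter 16] reduces to it.

The system $R_{\mathcal M}$ has three main rules:
$$\begin{aligned}
f([x]Z(x))&\to Z(\mathtt{go}),\\
h(\mathtt{go},N,\mathtt{cons}(M,S),[y]W(y))&\to g(\mathtt{test}(M,N,\mathtt{nil}),M,S,[y]W(y),[y]W(y)),\\
g(\mathtt{yes},N,S,[y]y,[y]W(y))&\to f([z]W(h(z,N,S,[y]W(y)))).
\end{aligned}$$
These walk along a stream and check that it descends. The pattern $[y]y$ checks that a copy of $W$ reduces to the identity. Four further rules load the tape, using unary symbols for its letters:
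$$\begin{aligned}
\mathtt{test}(\mathtt s(M),N,X)&\to\mathtt{test}(M,N,\mathtt i(X)),&\qquad\mathtt{test}(0,N,X)&\to\mathtt{test}'(N,\sharp(X)),\\
\mathtt{test}'(\mathtt s(N),X)&\to\mathtt{test}'(N,\mathtt i(X)),&\mathtt{test}'(0,X)&\to q_0(\mathtt{nil},X).
\end{aligned}$$
Finally, $\mathcal M$ is simulated in the usual way, starting from its initial state $q_0$:

- a right move from $(q,c)$ to $(q',c')$ gives $q(L,c(X))\to q'(c'(L),X)$;
- a left move gives $q(e(L),c(X))\to q'(L,e(c'(X)))$ for each letter $e$;
- each non-accepting state has the rule $q(L,\mathtt{nil})\to q(L,\mathtt{blank}(\mathtt{nil}))$;
- each accepting state has only the rule $q(L,X)\to\mathtt{yes}$.

Call the root symbols of left-hand sides *defined*. No defined symbol occurs at a non-root pattern position, and no two rules overlap at the root. So $R_{\mathcal M}$ is finite, local and orthogonal. Its only collapsing rule is the first.

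Write $\bar n=\mathtt s^n(0)$. For arbitrary terms $u$ and $v$,
$$\mathtt{test}(u,v,\mathtt{nil})\twoheadrightarrow\mathtt{yes}\quad\text{iff}\quad u\twoheadrightarrow\bar m\text{ and }v\twoheadrightarrow\bar n\text{ for some }m\prec n.\tag{2}$$
Indeed, the finitely many root steps must take a reduct of $u$ apart down to $0$, then do the same for $v$, and then follow the run of $\mathcal M$ on the resulting word.

**Lemma 6.2.** *If $\prec$ is not well-founded, then $R_{\mathcal M}$ is not confluent.*

*Proof.* Let $n_0\succ n_1\succ\cdots$. Put $S_i=\mathtt{cons}(\bar n_{i+1},S_{i+1})$ and $t_i(w)=h(\mathtt{go},\bar n_i,S_i,[y]w)$. For $w=f([x]y)$ we have $t_i(w)\to^*f([x]t_{i+1}(w))$, so $t_0(w)\twoheadrightarrow T$.

This term is a padding of $t_0(y)$. The finite reducts of $t_0(y)$ have the forms
$$t_i(y),\qquad g(v,\bar n_i,S_i,[y]y,[y]y),\qquad f([z]h(z,\bar n_i,S_i,[y]y)),$$
where $f$ does not occur in $v$. None contains two occurrences of $f$. By compression, $t_0(y)$ does not reduce to $T$, so the padding condition fails. ∎

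The converse must hold for all terms, including those that encode no computation. Call a term *dead* if it is a reduct of a term with root $h$. Dead terms are closed under reduction and substitution.

**Lemma 6.3.** *If $\prec$ is well-founded, then every dead term has a defined symbol at its root and is not hypercollapsing.*

*Proof.* Call a term *stuck* if its root is $g$ or $h$ and none of its reducts is a redex. We show that every term with root $h$ has a stuck reduct.

Suppose $e$ has root $h$ and no stuck reduct. Then it reduces, by steps below the root, to a redex $h(\mathtt{go},v,\mathtt{cons}(u,s),[y]w)$. The contractum is not stuck either, so it reduces below the root to a redex $g(\mathtt{yes},u',s',[y]y,[y]w')$. By (2), $u\twoheadrightarrow\bar m$ and $v\twoheadrightarrow\bar n$ with $m\prec n$. Moreover $u\twoheadrightarrow u'$, $w\twoheadrightarrow y$ and $w\twoheadrightarrow w'$. Theorem 2.4(4) gives $u'\twoheadrightarrow\bar m$ and $w'\twoheadrightarrow y$. Hence
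$$e\twoheadrightarrow f([z]h(z,u',s',[y]w'))\to h(\mathtt{go},u',s',[y]w')=:e'.$$
The term $e'$ again has root $h$ and no stuck reduct. The second arguments of $e$ and $e'$ have the unique normal forms $\bar n$ and $\bar m$. Iterating gives an infinite descending sequence for $\prec$, a contradiction.

Now let $d$ be dead. By Theorem 2.4(3), some reduct $d'$ of $d$ is $\sim_{hc}$-related to a reduct of a stuck term, which is itself stuck. Stuck terms are not hypercollapsing. So $d'$ is not hypercollapsing, and its root is $g$ or $h$. By Theorem 2.4(2), $d$ is not hypercollapsing. Its root is a defined symbol, since any other root is preserved by reduction. ∎

**Lemma 6.4.** *If $\prec$ is well-founded, then $R_{\mathcal M}$ is confluent.*

*Proof.* Write $s\succeq t$ if $t$ arises from $s$ by replacing any number of disjoint subterms, each dead or equal to $\mathtt{go}$, with arbitrary terms. Since dead terms are closed under substitution, $u\succeq u'$ and $v\succeq v'$ imply $u[x:=v]\succeq u'[x:=v']$.

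Let $s\succeq t$ and $s\to s'$. There are three cases.

- The step lies within a replaced subterm. That subterm stays dead, so $s'\succeq t$.
- The step lies outside the replaced subterms and uses the $h$-rule. Its contractum is dead, so again $s'\succeq t$.
- The step lies outside the replaced subterms and uses another rule. The non-root pattern positions of this rule hold neither $\mathtt{go}$ nor a defined symbol. By Lemma 6.3, the whole pattern lies outside the replaced subterms. As the rule is left-linear and fully-extended, it applies at the same position of $t$. This gives $t\to t'$ with $s'\succeq t'$.

A hypercollapsing term is neither dead nor $\mathtt{go}$, so its collapsing root steps fall under the third case. By Theorem 2.4(2), if $s$ is hypercollapsing and $s\succeq t$, then $t$ is hypercollapsing. In particular, $u$ is hypercollapsing whenever $u[x:=\mathtt{go}]$ is.

Every hypercollapsing term therefore reduces to some $f([x]u)$ with $u$ hypercollapsing. By Lemma 2.2 it reduces to $T$, and Corollary 4.13 applies. ∎

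**Theorem 6.5.** *Confluence is $\Pi^1_1$-complete for fully-extended, orthogonal iCRSs given by a finite signature and finitely many finite rules. It remains so if the only collapsing rule is $f([x]Z(x))\to Z(\mathtt{go})$.*

*Proof.* The map $\mathcal M\mapsto R_{\mathcal M}$ is computable, so Lemmas 6.2 and 6.4 give hardness.

For membership, it is decidable whether a system has a collapsing rule and whether it is almost non-collapsing. So we need only treat the systems covered by Proposition 6.1. Code terms, using de Bruijn indices, and reductions of length at most $\omega$ by functions $\mathbb N\to\mathbb N$. Being the code of a strongly convergent $R^2$-reduction from a tower-free term to a fair tower is an arithmetical property. By compression, recurrence is therefore $\Sigma^1_1$.

A finite reduction of $t$ is specified by a finite list of positions, and its result is computable from $t$ and that list. By Theorem 2.4(2), a term is hypercollapsing iff each of its finite reducts has a finite reduction to a collapsing redex. This is arithmetical in the term. Hence so is having a finite reduction to an idle redex. The criterion of Proposition 6.1 thus says that a $\Sigma^1_1$ set is contained in an arithmetical set, which is a $\Pi^1_1$ statement. ∎

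## 7. Conclusion and suggestions for future work

Orthogonality alone guarantees unique normal forms and confluent Böhm reduction in infinitary higher-order rewriting. Confluence itself requires, beyond the first-order condition, exactly the padding condition. By Theorem 6.5, this cannot be replaced by any decidable, arithmetical or even $\Sigma^1_1$ property of the rules.

We leave two questions open.

- The upper bound in Theorem 6.5 uses compression. What is the exact complexity of confluence for finite orthogonal systems that are not fully-extended?
- The lower bound uses many auxiliary rules. Is the padding condition decidable for systems with a single finite rule?

## References

[1] A. Berarducci. Infinite λ-calculus and non-sensible models. In *Logic and Algebra (Pontignano, 1994)*. Marcel Dekker, 1996.

[2] R. Cerda and A. Saurin. Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs. arXiv:2510.08420, 2025.

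[3] Ł. Czajka. Confluence of nearly orthogonal infinitary term rewriting systems. In *RTA 2015*, LIPIcs 36, pages 106–126, 2015.

[4] Ł. Czajka. A new coinductive confluence proof for infinitary lambda calculus. *Logical Methods in Computer Science*, 16(1:31), 2020.

[5] J. Endrullis, C. Grabmayer, D. Hendriks, J. W. Klop, and V. van Oostrom. Infinitary term rewriting for weakly orthogonal systems: properties and counterexamples. *Logical Methods in Computer Science*, 10(2:7), 2014.

[6] J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky, and A. Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. *Logical Methods in Computer Science*, 14(1:3), 2018.

[7] J. Endrullis, D. Hendriks, J. W. Klop, and A. Polonsky. Clocked lambda calculus. *Mathematical Structures in Computer Science*, 27(5), 2017.

[8] R. Kennaway, J. W. Klop, R. Sleep, and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. *Information and Computation*, 119(1):18–38, 1995.

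[9] R. Kennaway, J. W. Klop, R. Sleep, and F.-J. de Vries. Infinitary lambda calculus. *Theoretical Computer Science*, 175(1):93–125, 1997.

[10] R. Kennaway, V. van Oostrom, and F.-J. de Vries. Meaningless terms in rewriting. *Journal of Functional and Logic Programming*, 1999(1), 1999.

[11] J. Ketema. Counterexamples in infinitary rewriting with non-fully-extended rules. *Information Processing Letters*, 111(13), 2011.

[12] J. Ketema and J. G. Simonsen. Infinitary Combinatory Reduction Systems: Confluence. *Logical Methods in Computer Science*, 5(4:3), 2009.

[13] J. Ketema and J. G. Simonsen. Infinitary Combinatory Reduction Systems. *Information and Computation*, 209(6), 2011.

[14] J. W. Klop. *Combinatory Reduction Systems*. PhD thesis, Rijksuniversiteit Utrecht, 1980.

[15] J. W. Klop and R. de Vrijer. Infinitary normalization. In *We Will Show Them: Essays in Honour of Dov Gabbay*, volume 2, pages 169–192. College Publications, 2005.

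[16] H. Rogers, Jr. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
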